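\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\gK}{g_{\rm K}}
\newcommand{\gNa}{g_{\rm Na}}
\newcommand{\gL}{g_{\rm L}}
\newcommand{\VK}{V_{\rm K}}
\newcommand{\VNa}{V_{\rm Na}}
\newcommand{\VL}{V_{\rm L}}
\newcommand{\Vrev}{V_{\rm rev}}
\newcommand{\JCh}{J_{\rm Ch}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{hypothesis}[theo]{Hypothesis}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
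\newtheorem{corollary}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Sharp synchronization estimates for stochastic mean field networks of Hodgkin--Huxley neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Hodgkin--Huxley neurons with channel noise of level $\sigma$, coupled in mean field by chemical synapses and by electrical synapses of strength $J$. Bossy, Fontbona and Olivero proved that for large $J$ such a network synchronizes up to a mean square error $O(\sigma^2)$, and then follows a single neuron over short time windows. We obtain the optimal form of both statements. Above an explicit threshold, from any initial condition, the mean square difference of two voltages is eventually of exact order $(\sigma^2\wedge1)/J^2$, uniformly in $N$, $\sigma$ and $J$. For arbitrary $J$, we give a necessary and sufficient condition for local synchronization over exponentially long times. Finally, if the single neuron has a linearly stable limit cycle, $J$ is above the threshold and $\sigma$ is small, the McKean--Vlasov limit has a stable periodic solution. A network started near the cycle follows it for times $o(N/\sigma^2)$, and this time scale cannot be improved.
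\end{abstract}

\section{Introduction}

The Hodgkin--Huxley (HH) model \cite{HH,ET} couples the voltage $V$ of a neuron to the proportions $m,n,h$ of open gates in its sodium and potassium channels:
\[
\dot V=F(V,m,n,h),\qquad \dot x=\rho_x(V)(1-x)-\zeta_x(V)x,\quad x=m,n,h,
\]
where
\begin{equation}\label{eq:F}
F(v,m,n,h)=I-\gK n^4(v-\VK)-\gNa m^3h(v-\VNa)-\gL(v-\VL).
\end{equation}
Since channels open and close at random, it is natural to add noise to the gates and not to the voltage. Mean field networks of such neurons were studied by Baladron et al.\ \cite{BFFT} and by Bossy, Faugeras and Talay \cite{BFT}.

Our starting point is the main theorem of Bossy, Fontbona and Olivero \cite[Theorem 2.3]{BFO}. Let $X^i$ be the state of neuron $i$, $\bar X$ the empirical mean, $J$ the electrical conductance and $\sigma$ the noise level. They assume $\gL>0$, exchangeable initial data with uniformly bounded voltages, and $J$ large. They prove that
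\begin{equation}\label{eq:BFO}
\E|X^i_t-\bar X_t|^2\le e^{-\lambda(t-t_0)}\,\E|X^i_{t_0}-\bar X_{t_0}|^2+C\sigma^2,\qquad t\ge t_0,
\end{equation}
uniformly in $N$. They also prove that, on late time windows of fixed length $\delta$, the neurons follow one deterministic neuron up to a mean square error $C_\delta\sigma^2$. This leaves three questions. What is the true size of the error? For which $J$ does synchronization hold? For how long does the network follow a deterministic trajectory?

For noiseless HH neurons, synchronization under strong coupling goes back to Labouriau and Rodrigues \cite{LR} and Steur, Tyukin and Nijmeijer \cite{STN}; see You \cite{You} for a recent result on a simplified model. Upper bounds in the presence of noise follow from stochastic contraction, as in Pham, Tabareau and Slotine \cite{PTS}. For FitzHugh--Nagumo neurons with additive noise in the voltage, the voltage variance is of order $1/J$; see \cite{TSP} and Blaustein and Filbet \cite{BF}. For general couplings, the linear stability of noiseless synchrony is governed by transverse Lyapunov exponents \cite{ABS,PC}.

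On long time scales, the closest work is that of Lu\c{c}on and Poquet \cite{LP1,LP2}, which follows \cite{BGP,GPS}. They construct periodic solutions of McKean--Vlasov equations and show that the phase of the particle system diffuses at times of order $N$. They require additive noise and attractive coupling in every coordinate, and an individual dynamics that is slow compared with the coupling. None of these conditions holds for the HH network.

In this work we show that the voltage variance is of exact order $(\sigma^2\wedge1)/J^2$, while that of each gate is of exact order $\sigma^2\wedge1$ (Theorem \ref{th:sync}). Thus strong coupling synchronizes the voltages with arbitrary accuracy at any fixed noise level. Neither bounded initial voltages nor exchangeability is needed, whereas $\gL>0$ cannot be dropped. We then characterize the couplings for which synchronization holds (Theorem \ref{th:range}), and sharpen the description of the synchronized dynamics on bounded windows (Theorem \ref{th:window}). Near a stable limit cycle, we replace bounded windows by windows of length $o(N/\sigma^2)$ and prove that this is optimal (Theorem \ref{th:cycle}).

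The last result is proved by running the network on a random clock that removes the neutral direction of the cycle. Related phase tracking devices have been used for stochastic travelling waves by Kr\"uger and Stannat \cite{KS} and, together with a random time change, by Hamster and Hupkes \cite{HaHu}.

Section \ref{sec:model} contains the model and the results. Section \ref{sec:ex} gives examples and counterexamples, and Section \ref{sec:open} lists what remains open. The proofs of the theorems are in the appendices.

\section{Model and main results}\label{sec:model}

Each neuron carries a fourth gate $y$, its proportion of open synaptic channels. We write $X^i=(V^i,u^i)$ with $u^i=(m^i,n^i,h^i,y^i)$, and a bar denotes the average over $i=1,\dots,N$. The network of \cite{BFO} is
\begin{equation}\label{eq:net}
\begin{aligned}
dV^i_t&=\big[F(X^i_t)-J(V^i_t-\bar V_t)-\JCh\,\bar y_t(V^i_t-\Vrev)\big]dt,\\
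dx^i_t&=b_x(X^i_t)\,dt+\sigma\Sigma_x(X^i_t)\,dW^{x,i}_t,\qquad x=m,n,h,y.
\end{aligned}
\end{equation}
The $W^{x,i}$ are independent Brownian motions, with filtration $(\F_t)$, and for $z=(v,u)$
\[
b_x(z)=\rho_x(v)(1-u_x)-\zeta_x(v)u_x,\qquad
\Sigma_x(z)=\sqrt{\rho_x(v)(1-u_x)+\zeta_x(v)u_x}\;\chi(u_x).
\]
The following assumption is in force throughout.

\begin{hypothesis}\label{H1}
The rates $\rho_x,\zeta_x$ are positive and locally Lipschitz on $\R$. The function $\chi:\R\to[0,1]$ is Lipschitz and supported in $[0,1]$. The constants $\gK,\gNa,\JCh,J,\sigma$ are nonnegative, and $\gL>0$. The initial gates lie in $[0,1]$.
\end{hypothesis}

By \cite[Lemma A.1]{BFO}, which does not use $\gL>0$, system \eqref{eq:net} has a unique global strong solution and its gates stay in $[0,1]$. We take $X_0$ deterministic; random initial data are handled by conditioning. Lower bounds need the noise to act on the voltage:

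\begin{hypothesis}\label{H2}
$\chi>0$ on $(0,1)$, $\gK\gNa>0$ and $\VK\ne\VNa$.
\end{hypothesis}

We abbreviate \eqref{eq:net} as $dX^i=B(X^i,\bar X)dt+\sigma\Sigma(X^i)dW^i$. The \emph{single neuron} is the equation $\dot z=G(z):=B(z,z)$. It does not involve $J$, and its flow is denoted by $\varphi_t$. Let $[v_-,v_+]$ be the smallest interval containing $\VK$, $\VNa$, $\Vrev$ and $\VL+I/\gL$, and set
\[
K=[v_--1,v_++1]\times[0,1]^4 .
\]
The set $K^N$ is invariant, and every solution enters it by a deterministic time (Lemma \ref{lem:max}). On $[v_--1,v_++1]$, let $k_x$ be the minimum of $\rho_x+\zeta_x$ and $\ell_x$ the larger of the Lipschitz constants of $\rho_x$ and $\zeta_x$. With $M_x=\max_K|\partial_xF|$, put
\[
J^*=\sum_{x=m,n,h}\frac{M_x\ell_x}{k_x}-\gL .
\]
By ``the coefficients'' we mean all the data except $N$, $\sigma$, $J$ and $X_0$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\hs=\sigma\wedge1$.

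\subsubsection*{Synchronization}

\begin{theo}\label{th:sync}
Fix $J_0>\max(J^*,0)$. There are $c,C,\lambda>0$, depending only on $J_0$ and the coefficients, such that the following holds for all $J\ge J_0$, $\sigma\ge0$, $N\ge2$ and $i\ne j$.
\begin{itemize}
\item[a)] {\bf Upper bounds.} Let $D=1+|V^i_0|+|V^j_0|+\frac1N\sum_k|V^k_0|$ and $\sigma_p=\min(\sigma\sqrt p,1)$. For all $p\ge2$ and $t\ge0$,
\begin{align}
\|u^i_t-u^j_t\|_p&\le C\big(De^{-\lambda t}+\sigma_p\big),\label{eq:upu}\\
\|V^i_t-V^j_t\|_p&\le e^{-Jt}|V^i_0-V^j_0|+\frac CJ\big(De^{-\lambda t}+\sigma_p\big).\label{eq:upV}
\end{align}
\item[b)] {\bf Exact order.} Assume Hypothesis \ref{H2}, $\sigma>0$ and $X_0\in K^N$. For all $t\ge2+\lambda^{-1}\log(1/\hs)$ and $x=m,n,h,y$,
\[
c\,\frac{\hs}J\le\|V^i_t-V^j_t\|_2\le C\,\frac{\hs}J,\qquad
c\,\hs\le\|x^i_t-x^j_t\|_2\le C\,\hs .
\]
\end{itemize}
\end{theo}

\begin{rem}
(i) By b), from any initial condition the expected empirical variance of the voltages is eventually between two constant multiples of $(1-\frac1N)(\sigma^2\wedge1)/J^2$.

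(ii) For random initial data, a) holds with the initial quantities replaced by their $L^p$ norms. In particular, bounded second moments suffice for $p=2$. This is the extension left open in \cite[Remark A.4]{BFO}.

(iii) If $X_0\in K^N$, the proof gives a) with $D$ replaced by $|X^i_0-X^j_0|$.
\end{rem}

\subsubsection*{Range of couplings}

Let now $J\ge0$ be arbitrary and the rates be $C^1$. Call a nonempty compact set $\cU\subset K$ \emph{trapping} if it is forward invariant under $\varphi$ and some $\varphi_t(\cU)$ lies in the interior of $\cU$ relative to $K$. The set $K$ is trapping, and every asymptotically stable cycle has arbitrarily small trapping neighbourhoods. Let $D_1B$ be the Jacobian of $B$ in its first argument. Define $\Psi_z$ and the transverse exponent $\Lambda(\cU)$ by
\[
\dot\Psi_z=D_1B(\varphi_tz,\varphi_tz)\Psi_z,\quad\Psi_z(0)=\mathrm{Id},\qquad
\Lambda(\cU)=\lim_{t\to\infty}\frac1t\log\max_{z\in\cU}|\Psi_z(t)| .
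\]
By subadditivity the limit exists and is the infimum over $t>0$.

\begin{theo}\label{th:range}
Fix $J\ge0$ and assume that the rates are $C^1$.
\begin{itemize}
\item[a)] {\bf Local synchronization.} For a trapping set $\cU$, one has $\Lambda(\cU)<0$ if and only if there are $r,c,C>0$ such that
\begin{equation}\label{eq:local}
\E|X^i_t-X^j_t|^2\le Ce^{-ct}|X^i_0-X^j_0|^2+C\sigma^2+Ct\,e^{-c/\sigma^2}
\end{equation}
for all $N$, $\sigma\ge0$, $t\ge0$, $i,j$, and all $X_0\in K^N$ with $\max_k|X^k_0-z|\le r$ for some $z\in\cU$. The last term is read as $0$ when $\sigma=0$.
\item[b)] {\bf Global synchronization.} Estimate \eqref{eq:local} holds without its last term and for all $X_0\in K^N$ if and only if $\Lambda(K)<0$ and, for $\sigma=0$, $\max_{i,j}|X^i_t-X^j_t|\to0$ as $t\to\infty$, uniformly in $N$ and $X_0\in K^N$.
\end{itemize}
\end{theo}

So in both cases the admissible couplings are determined by the noiseless network. Part a) covers weak and purely chemical coupling.

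\subsubsection*{Synchronized dynamics}

Fix $t_1\ge1$. As in \cite{BFO}, let $\widehat X_t=\varphi_{t-t_1}(\bar X_{t_1})$. When $\sigma$ is not small, a better approximation is one voltage driving a population of noisy gates. Conditionally on $\F_{t_1}$, let
\begin{equation}\label{eq:check}
\frac{d\check V_t}{dt}=\E\big[G_v(\check V_t,\check u_t)\,\big|\,\F_{t_1}\big],\qquad
d\check x_t=b_x(\check V_t,\check u_t)dt+\sigma\Sigma_x(\check V_t,\check u_t)d\check W^x_t .
\end{equation}
Here $G_v$ is the voltage component of $G$, $\check V_{t_1}=\bar V_{t_1}$, and $\check u_{t_1}$ has law $\frac1N\sum_i\delta_{u^i_{t_1}}$. The equation does not involve $J$, and the path $\check V$ is $\F_{t_1}$-measurable.

\begin{theo}\label{th:window}
In the setting of Theorem \ref{th:sync}, let $X_0\in K^N$, $t_1\ge1$ and $t_1\le t\le t_1+\delta$.
\begin{itemize}
\item[a)] If the rates are $C^2$, then $\|\bar X_t-\widehat X_t\|_2\le Ce^{C\delta}\big(e^{-2\lambda t_1}+\sigma^2+\sigma/\sqrt N\big)$.
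\item[b)] For every $\sigma\ge0$, $\displaystyle\|V^i_t-\check V_t\|_2\le Ce^{C(1+\sigma^2)\delta}\Big(\frac{e^{-\lambda t_1}+\hs}J+\frac{\hs}{\sqrt N}\Big)$.
\end{itemize}
\end{theo}

For the mean, a) replaces the mean square error $\sigma^2$ of \cite{BFO} by $\sigma^4+\sigma^2/N$. The error in b) vanishes as $J,N\to\infty$ at fixed noise level.

\subsubsection*{Mean field limit}

The limit of \eqref{eq:net} as $N\to\infty$ is the nonlinear equation
\begin{equation}\label{eq:MV}
d\widetilde X_t=B(\widetilde X_t,\E\widetilde X_t)dt+\sigma\Sigma(\widetilde X_t)dW_t ,
\end{equation}
which is well posed for compactly supported initial laws \cite[Theorem D.1]{BFO}. We call the flow of laws $(\mu_t)$ of $\widetilde X$ a \emph{mean field solution}. We write $\langle\mu\rangle$ for the mean of $\mu$ and $\cW_2$ for the quadratic Wasserstein distance.

\begin{hypothesis}\label{H3}
The rates are $C^\infty$, and the restriction of $\chi$ to $[0,1]$ is $C^\infty$. The single neuron has a nonconstant $T$-periodic solution $\gamma$ in $K$ with four Floquet multipliers, counted with multiplicity, in the open unit disc.
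\end{hypothesis}

For the classical rates, stable cycles are found numerically over a wide range of currents \cite{RM}; see also the simulations in \cite{BFO}.

\begin{theo}\label{th:cycle}
Assume Hypothesis \ref{H3} and fix $J>\max(J^*,0)$. There are $\sigma_0,r_0,c,C>0$, depending only on $J$, $\gamma$ and the coefficients, such that the following holds for $0<\sigma\le\sigma_0$. Call a law $\mu_0$ on $K$ admissible if $\cW_2(\mu_0,\delta_{\gamma_s})\le r_0$ for some $s$.
\begin{itemize}
\item[a)] {\bf Periodic solution.} There is a $T_\sigma$-periodic mean field solution $(\mu^*_t)$ with
\[
|T_\sigma-T|\le C\sigma^2,\qquad \sup_t\big|\langle\mu^*_t\rangle-\gamma_{tT/T_\sigma}\big|\le C\sigma^2 .
\]
For each admissible $\mu_0$ there is $\theta\in\R$ such that $\cW_2(\mu_t,\mu^*_{t+\theta})\le Ce^{-ct}$ for all $t\ge0$.
\item[b)] {\bf Long windows.} Let $N\ge1$, let $\mu_0=\frac1N\sum_i\delta_{X^i_0}$ be admissible, and let $(\mu_t)$ be the mean field solution started from it. Then
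\[
\E\big|\bar X_t-\langle\mu_t\rangle\big|^2\le C\,\frac{\sigma^2(1+t)}N\qquad\text{for all }t\ge0 .
\]
\item[c)] {\bf Optimality.} If moreover $\chi>0$ on $(0,1)$, then
\[
\E\big|\bar X_t-\E\bar X_t\big|^2\ge c\,\frac{\sigma^2t}N\qquad\text{for }C\le t\le c\,\frac N{\sigma^2}.
\]
\end{itemize}
\end{theo}

Combining a), b) and Theorem \ref{th:sync} a) gives at once:

\begin{corollary}
In the setting of Theorem \ref{th:cycle} b), there is a deterministic $\theta$ such that, for all $i$ and all $t\ge0$,
\[
\E\big|X^i_t-\gamma_{(t+\theta)T/T_\sigma}\big|^2\le C\Big(e^{-ct}+\sigma^2+\frac{\sigma^2t}N\Big).
\]
\end{corollary}

Every neuron therefore follows the cycle of the single neuron, at a corrected frequency that does not depend on $N$, for times $o(N/\sigma^2)$. By c), at time $cN/\sigma^2$ the network mean is at mean square distance of order one from every deterministic trajectory. In particular, the window cannot be taken infinite.

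\section{Examples}\label{sec:ex}

\subsection{The classical parameters}

Take the parameters and rates of \cite[Tables 1 and 2]{BFO}, with $I=25$ and $\Vrev\in[-77,50]$. The voltage range of $K$ is $[-78,51]$, so $(M_m,M_h,M_n)=(46080,15360,18432)$. Differentiating the rates gives $\ell_m\le0.46$, $\ell_h\le0.025$ and $\ell_n\le0.01$. In each pair of rates one is increasing and the other decreasing, so $k_x\ge\min(\rho_x(v),\zeta_x(v))$ for any $v$. Taking $v=-40,-62,-55$ gives $k_m\ge0.99$, $k_h\ge0.06$ and $k_n\ge0.1$. Hence $J^*<3\cdot10^4$.

The proof in \cite{BFO} works on voltages up to at least $8\cdot10^4$ in absolute value. There the Lipschitz constant of $\zeta_m$, which enters the threshold, exceeds $10^{1900}$. Our bound is still far above the value $J=1$ used in their simulations.

\subsection{The threshold and the leak are needed}

Let $\JCh=0$, $x_\infty=\rho_x/(\rho_x+\zeta_x)$ and $f(v)=F(v,m_\infty(v),n_\infty(v),h_\infty(v))$. A zero $v^*$ of $f$ defines an equilibrium $z^*$ of the single neuron, at which
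\[
\det\big(-D_1B(z^*,z^*)\big)=(J-f'(v^*))\prod_x(\rho_x+\zeta_x)(v^*).
\]
If $J<f'(v^*)$, the matrix $D_1B(z^*,z^*)$ thus has a positive eigenvalue, with an eigenvector $\xi$. Start two noiseless neurons at $z^*\pm\eta\xi$, in random order, and let $\eta\to0$. Linearization shows that \eqref{eq:BFO} fails, whatever $t_0$ and $\lambda>0$ are. Since $f'(v^*)$ can be made arbitrarily large by the choice of $m_\infty$ and $I$, a threshold depending on the coefficients is unavoidable.

\begin{prop}
Let $\gL=\JCh=0$ and $I,\gK,\gNa>0$. There are smooth positive rates for which \eqref{eq:BFO} fails for every $J\ge0$.
\end{prop}

\begin{proof}
Take $\rho_x=x_\infty$ and $\zeta_x=1-x_\infty$, with smooth $x_\infty:\R\to(0,1)$ such that, for large $v$,
\[
\gNa m_\infty^3h_\infty(v-\VNa)=\tfrac I2,\qquad \gK n_\infty^4(v-\VK)=\tfrac I2-\tfrac I4\sin v^2 .
\]
Then $f(v)=\frac I4\sin v^2$ for large $v$. It vanishes at $v_k=\sqrt{2\pi k}$, and $f'(v_k)=Iv_k/2\to\infty$.
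\end{proof}

\subsection{Weak coupling}

Assume Hypothesis \ref{H3}, and let $\pi$ be the periodic solution of
\begin{equation}\label{eq:prc}
\dot\pi_s=-DG(\gamma_s)^\top\pi_s,\qquad \pi_s\cdot\dot\gamma_s=1 .
\end{equation}
If $\JCh=0$, then $D_1B=DG-Je_ve_v^\top$ on the diagonal, where $e_v$ is the voltage direction. The simple multiplier $1$ becomes $1-J\int_0^T\pi_{s,v}\dot\gamma_{s,v}\,ds+O(J^2)$. If this integral is positive, which is the classical phase reduction condition \cite{ET}, then for each small $J>0$ one has $\Lambda(\cU)<0$ on a small enough trapping neighbourhood of the cycle. Theorem \ref{th:range} a) then gives synchronization for exponentially long times, uniformly in $N$.

\section{Concluding remarks and open problems}\label{sec:ConcluOpen}\label{sec:open}

The orders in Theorem \ref{th:sync} and the time scale in Theorem \ref{th:cycle} are optimal, but the threshold $J^*$ is only sufficient. Theorem \ref{th:range} b) reduces the exact global range of couplings to a deterministic problem, which we have not solved. For the classical parameters, the existence of a stable cycle and the sign of $\Lambda$ at small $J$ are not verified here. We also do not know whether $\Lambda<0$ near the cycle suffices for the existence of a periodic mean field solution. The difficulty is to control the rare neurons that leave the synchronized group.

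\appendix

\section{Basic properties of the model}

Constants $c,C>0$ may change from line to line. The maps $B$ and $\Sigma$ are Lipschitz on $K\times K$ and on $K$, since the quantity under the square root in $\Sigma_x$ is bounded below on $K$.

\begin{lem}\label{lem:max}
Let $d^i_t$ be the distance from $V^i_t$ to $[v_-,v_+]$. Then
\[
d^i_t\le e^{-\gL t}\big(e^{-Jt}d^i_0+(1-e^{-Jt})\,\bar d_0\big).
\]
In particular, $K^N$ is invariant and is reached by time $\gL^{-1}\log^+\max_id^i_0$.
\end{lem}

\begin{proof}
The drift of $V^i$ is $-J(V^i-\bar V)$ plus four terms $-g(V^i-E)$, with $g\ge0$ and $E\in[v_-,v_+]$. One of them has $g=\gL$. If $V^i>v_+$, the drift is therefore at most $-(\gL+J)d^i+J(\bar V-v_+)$, and $\bar V-v_+\le\bar d$. The case $V^i<v_-$ is symmetric. Hence, for almost every $t$,
\[
\dot d^i\le-(\gL+J)d^i+J\bar d .
\]
Averaging over $i$ gives $\bar d_t\le e^{-\gL t}\bar d_0$. Insert this bound and integrate.
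\end{proof}

The same sign considerations show that $K$ is invariant for \eqref{eq:check}, for \eqref{eq:MV}, and for a neuron with drift $B(\cdot,w_t)$ when $w_t\in K$.

\begin{lem}\label{lem:diss}
Let $J_0>J^*$. There are $\lambda_0>0$ and a scalar product $\langle z,z'\rangle_\alpha=vv'+\sum_x\alpha_xu_xu'_x$ such that, for $J\ge J_0$, $z,z'\in K$ and $w\in\R\times[0,1]^4$,
\[
\langle z-z',B(z,w)-B(z',w)\rangle_\alpha\le-\lambda_0|z-z'|_\alpha^2 .
\]
\end{lem}

\begin{proof}
Write $z-z'=(\Delta v,\Delta u)$. We have
\begin{equation}\label{eq:dBv}
B_v(z,w)-B_v(z',w)=-(J+g)\Delta v+F(v',u)-F(v',u'),\qquad g\ge\gL ,
\end{equation}
where $g=\gL+\gK u_n^4+\gNa u_m^3u_h+\JCh w_y$. Moreover, $b_x(z)-b_x(z')$ differs from $-(\rho_x+\zeta_x)(v)\Delta u_x$ by at most $\ell_x|\Delta v|$. Take $\alpha_x=(M_x+\eps)/(\ell_x+\eps)$, noting that $M_y=0$. The scalar product in the statement is at most
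\[
-(J+\gL)\Delta v^2+\sum_x\big[2(M_x+\eps)|\Delta v||\Delta u_x|-\alpha_xk_x\Delta u_x^2\big].
\]
By Young's inequality, this is at most
\[
-\Big(J+\gL-\sum_x\frac{(M_x+\eps)(\ell_x+\eps)}{(1-\eps)k_x}\Big)\Delta v^2-\eps\sum_x\alpha_xk_x\Delta u_x^2 .
\]
Choose $\eps>0$ small.
\end{proof}

\section{Synchronization: proof of Theorem \ref{th:sync}}

We write $\Delta X=X^i-X^j$, and similarly for the coordinates. Set $\lambda=\min(\lambda_0/2,\gL,J_0/2)$.

\begin{proof}[Proof of Theorem \ref{th:sync} a)]
By Lemma \ref{lem:max}, $d^i_t,d^j_t\le C_0De^{-\gL t}$ for some $C_0\ge1$. So $X^i$ and $X^j$ lie in $K$ after time $T_0=\gL^{-1}\log(C_0D)$, wherever the other neurons are. For $t\ge T_0$, Lemma \ref{lem:diss} shows that $\cE=|\Delta X|_\alpha^2$ satisfies
\[
d\cE\le(-2\lambda_0\cE+C\sigma^2)dt+d\cM,\qquad d\langle\cM\rangle\le C\sigma^2\cE\,dt,
\]
with $\cM$ a martingale. For integers $q\ge1$, It\^o's formula gives
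\[
\frac d{dt}\E\cE^q\le-2q\lambda_0\E\cE^q+Cq^2\sigma^2\E\cE^{q-1}\le-q\lambda_0\E\cE^q+q\lambda_0(Cq\sigma^2/\lambda_0)^q .
\]
Thus $\|\Delta X_t\|_p\le Ce^{-\lambda(t-T_0)}+C\sigma\sqrt p$ for $t\ge T_0$. Since $|\Delta u|\le2$ at all times and $e^{\lambda T_0}\le C_0D$, this proves \eqref{eq:upu}.

Identity \eqref{eq:dBv} holds for all voltages. Its forcing term satisfies
\[
|F(V^j_s,u^i_s)-F(V^j_s,u^j_s)|\le C(1+De^{-\gL s})|\Delta u_s|,
\]
and so has $L^p$ norm at most $C(De^{-\lambda s}+\sigma_p)$. Variation of constants yields
\[
\|\Delta V_t\|_p\le e^{-Jt}|\Delta V_0|+C\int_0^te^{-(J+\gL)(t-s)}(De^{-\lambda s}+\sigma_p)\,ds,
\]
and \eqref{eq:upV} follows because $\lambda\le\gL$.
\end{proof}

The lower bounds use different arguments for bounded and for large $\sigma$. The next lemma provides the information on the gates needed in each case.

\begin{lem}\label{lem:gates}
Assume Hypothesis \ref{H2} and $X_0\in K^N$. For every gate $x$ of every neuron, $s\ge1$ and $0<\eta<\frac12$,
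\[
\E x_s\ge c,\qquad \P\big(x_s\notin[\eta,1-\eta]\big)\le C(1+\sigma^2)\eta,\qquad \E\,x_s(1-x_s)\le q_\sigma .
\]
Here $q_\sigma\le1$ depends only on $\sigma$ and the coefficients, and $q_\sigma\to0$ as $\sigma\to\infty$.
\end{lem}

\begin{proof}
On $K$ we have $b_x\ge c-Cx$, which gives the first bound. Also $\Sigma_x^2\le Cx^2$, since $\chi$ is Lipschitz and $\chi(0)=0$. Hence
\[
\frac d{ds}\E e^{-x_s/\eta}\le-\frac c\eta\,\E e^{-x_s/\eta}+C(1+\sigma^2)\sup_{r\ge0}(r+r^2)e^{-r}.
\]
This gives $\P(x_s<\eta)\le C(1+\sigma^2)\eta$, and the endpoint $1$ is symmetric.

For each $\eta>0$ there is $c_\eta>0$ with $\Sigma_x^2\ge c_\eta(x(1-x)-\eta)$ on $K$. So $f(s)=\E x_s(1-x_s)$ satisfies $f'\le C-c_\eta\sigma^2(f-\eta)$. For $s\ge1$ we get $f(s)\le\eta+C/(c_\eta\sigma^2)+e^{-c_\eta\sigma^2}$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sync} b)]
For $s\ge1$ we have $Je^{-Js}\le e^{-\lambda s}$. Part a), applied to all pairs, therefore gives for $s\in[t-1,t]$
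\begin{equation}\label{eq:apriori}
\|\Delta X_s\|_4+J\|\Delta V_s\|_4\le C\hs,\qquad \|\dot V^i_s\|_4+\|\dot V^j_s\|_4\le C .
\end{equation}
This contains the upper bounds.

\emph{Step 1: reduction.} Fix $\eps\in(0,1)$. All time integrals below are over $[t-\eps,t]$. Suppose that $Z=\xi+\int\psi_s(\beta_sds+d\cM_s)$, where $\xi$ is $\F_{t-\eps}$-measurable, $\psi$ is deterministic and $\cM$ is a square integrable martingale. Orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:orth}
\|Z\|_2\ge\Big(\E\int\psi^2d\langle\cM\rangle\Big)^{1/2}-\sqrt\eps\,\|\psi\|_{L^2}\sup_s\|\beta_s\|_2 .
\end{equation}
The variable $\Delta x_t$ has this form with $\psi=1$. For the voltage, write
\[
\frac d{ds}\Delta V=-J\Delta V+\Phi,\qquad \Phi=F(X^i)-F(X^j)-\JCh\,\bar y\,\Delta V .
\]
Then
\begin{equation}\label{eq:JV}
J\Delta V_t=Je^{-J\eps}\Delta V_{t-\eps}+\int Je^{-J(t-s)}\Phi_s\,ds=\xi+\int\psi_s\,d\Phi_s,\qquad\psi_s=1-e^{-J(t-s)} .
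\end{equation}
In both cases $\psi$ is monotone with values in $[0,1]$, and $\|\psi\|_{L^2}\ge c_\eps>0$ uniformly in $J\ge J_0$.

\emph{Step 2: large $\sigma$.} Define $F^\flat$ and $\Phi^\flat$ by replacing $n^4$ by $n$ and $m^3$ by $m$. By Lemma \ref{lem:gates}, $\|\Phi_s-\Phi^\flat_s\|_2\le C\sqrt{q_\sigma}$. Replacing $\Phi$ by $\Phi^\flat$ in the middle expression of \eqref{eq:JV} therefore costs at most $C\sqrt{q_\sigma}$ in $L^2$.

The function $F^\flat$ is affine in each gate, and different gates have independent noises. So $d\Phi^\flat=\beta\,ds+d\cM$ contains no It\^o correction, and $\|\beta_s\|_2\le C$ by \eqref{eq:apriori}. Keeping only two of the Brownian motions of neuron $i$, and dropping the index $i$, we have
\[
d\langle\cM\rangle\ge c\,\sigma^2\big(\omega_n\Sigma_n^2+\omega_m\Sigma_m^2\big)ds,\qquad \omega_n=(V-\VK)^2,\quad\omega_m=(V-\VNa)^2h^2 .
\]
Let $(\omega,x)$ be $(\omega_n,n)$, $(\omega_m,m)$, or $(1,x)$ with $x$ any gate. The process $\omega$ is bounded and has zero covariation with $x$. Its drift is at least $-C(1+|\dot V|)$, because the It\^o correction of $h^2$ is nonnegative. Moreover,
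\[
(1-2x)b_x=\rho_x(1-x)+\zeta_xx-2(\rho_x+\zeta_x)x(1-x)\ge c-Cx(1-x).
\]
It\^o's formula for $\omega\,x(1-x)$, with \eqref{eq:apriori} and Lemma \ref{lem:gates}, thus gives
\[
\sigma^2\,\E[\omega\Sigma_x^2]\ge c\,\E\omega-C\sqrt{q_\sigma}-\frac d{ds}\E[\omega\,x(1-x)] .
\]
Multiply by $\psi^2$ and integrate. Since $\psi^2$ is monotone, integration by parts bounds the contribution of the last term by $Cq_\sigma$. Also $\E(\omega_n+\omega_m)\ge\frac12(\VK-\VNa)^2\,\E h^2\ge c$. For both $Z=J\Delta V_t$ and $Z=\Delta x_t$, inequality \eqref{eq:orth} now yields
\[
\|Z\|_2\ge(c-C\sqrt\eps)\|\psi\|_{L^2}-Cq_\sigma^{1/4}.
\]
Choose $\eps$ small and then $\bar\sigma\ge1$ large. The lower bounds follow for $\sigma\ge\bar\sigma$.

\emph{Step 3: $\sigma\le\bar\sigma$.} The drift of $F(X^i)$ is $\partial_vF(X^i)\dot V^i+\Gamma(X^i)$, where
\[
\Gamma=\sum_x\big(b_x\partial_xF+\tfrac12\sigma^2\Sigma_x^2\partial_x^2F\big)
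\]
is Lipschitz on $K$ uniformly in $\sigma\le\bar\sigma$. Since $|\frac d{ds}\Delta V|\le J|\Delta V|+C|\Delta X|$, we obtain $d\Phi=\beta\,ds+d\cM$ with
\[
|\beta|\le C(1+|\dot V^i|)|\Delta X|+CJ|\Delta V| .
\]
Hence $\|\beta_s\|_2\le C\sigma$ by \eqref{eq:apriori}. The drift of $\Delta x$ obeys the same bound.

By Lemma \ref{lem:gates}, there is $\eta>0$ such that at each time $s\ge1$ all four gates of neuron $i$ lie in $[\eta,1-\eta]$ with probability at least $\frac12$. On this event $\Sigma_x^2\ge c$ for every $x$, and
\[
(\partial_nF)^2+(\partial_mF)^2\ge c\big[(V^i-\VK)^2+(V^i-\VNa)^2\big]\ge c .
\]
Thus $\E\int\psi^2d\langle\cM\rangle\ge c\sigma^2\|\psi\|_{L^2}^2$ for both choices of $Z$. By \eqref{eq:orth}, $\|Z\|_2\ge\sigma(c-C\sqrt\eps)\|\psi\|_{L^2}$. A new choice of $\eps$ completes the proof.
\end{proof}

\section{Range of couplings: proof of Theorem \ref{th:range}}

\begin{proof}[Proof of a)]
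Assume \eqref{eq:local}. Take $\sigma=0$, $N=2$, $X^1_0=z\in\cU$ and $X^2_0=z+\eta(z'-z)$ with $z'\in K$. Letting $\eta\downarrow0$ gives $|\Psi_z(t)(z'-z)|\le Ce^{-ct/2}$. For each coordinate vector $e$, one of the points $z\pm e/2$ lies in $K$. Hence $\Lambda(\cU)\le-c/2$.

Conversely, assume $\Lambda(\cU)<0$. Fix $L$ such that $\max_\cU|\Psi_z(L)|\le\frac14$ and $\varphi_L(\cU)$ lies in the relative interior of $\cU$. Let $\xi^i_k$ be the supremum, over the block $[kL,(k+1)L]$, of the norm of the increment since time $kL$ of the martingale part of $X^i$. Doob's inequality and the exponential martingale inequality give
\[
\|\xi^i_k\|_2\le C\sigma,\qquad \P(\xi^i_k>\eta)\le Ce^{-c\eta^2/\sigma^2}.
\]
We take $r$ small and then $\eta$ small compared with $r$. Fix $t$, and call $i$ \emph{good} if $\xi^i_k\le\eta$ for all $k\le t/L$. Let $\Omega_0$ be the event that the proportion of bad indices is at most $\eta$. By Markov's inequality, the event $\Omega_{ij}=\Omega_0\cap\{i,j\text{ good}\}$ has probability at least $1-C(1+t)e^{-c/\sigma^2}$.

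We claim that on $\Omega_0$, at each time $kL\le t$, all good neurons are within $r$ of some $z_k\in\cU$. This is true for $k=0$. Suppose it for $k$, and put $\widehat X_s=\varphi_{s-kL}(z_k)$. The bad neurons contribute at most $C\eta$ to $|\bar X-\widehat X|$. Gronwall's lemma, applied to the maximum over good indices, gives on the block
\begin{equation}\label{eq:good}
|\bar X_s-\widehat X_s|+\max_{i\text{ good}}|X^i_s-\widehat X_s|\le C(r+\eta).
\end{equation}
For good $i$ and $j$, the drift of $\Delta X$ is $A_s\Delta X$ with $A_s=\int_0^1D_1B(X^j_s+\theta\Delta X_s,\bar X_s)d\theta$. By \eqref{eq:good}, $A_s$ is uniformly close to $D_1B(\widehat X_s,\widehat X_s)$ when $r$ is small. Its propagator over the block then has norm at most $\frac13$, so that
\begin{equation}\label{eq:rec}
|\Delta X_{(k+1)L}|\le\tfrac13|\Delta X_{kL}|+C(\xi^i_k+\xi^j_k)\le\tfrac23r+2C\eta\le r .
\end{equation}
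By \eqref{eq:good}, at time $(k+1)L$ the good neurons are close to $\varphi_L(\cU)$ and hence lie in $\cU$. Any of them can serve as $z_{k+1}$, which proves the claim.

Iterate the first inequality of \eqref{eq:rec}, and use Gronwall's lemma on the last block. This gives $\|\Delta X_t\mathbf 1_{\Omega_{ij}}\|_2\le Ce^{-ct}|\Delta X_0|+C\sigma$. Since $K$ is bounded and $e^{-c/\sigma^2}\le C\sigma^2$, estimate \eqref{eq:local} follows.
\end{proof}

\begin{proof}[Proof of b)]
Necessity follows from a) and from taking $\sigma=0$. Conversely, there is a time $L_1$ at which every noiseless network in $K^N$ has diameter at most $r$. Until then, pair differences grow by a bounded factor, and afterwards a) applies with $\cU=K$. So for some $L$, every noiseless network in $K^N$ satisfies $|\Delta X_L|\le\frac12|\Delta X_0|$ for all pairs.

By Gronwall's lemma, on $[0,L]$ each noisy neuron is within $C\sigma$ in $L^2$ of its noiseless counterpart, uniformly in $N$. The Markov property gives $\|\Delta X_{t+L}\|_2\le\frac12\|\Delta X_t\|_2+C\sigma$. Iterating, and using $\|\Delta X_t\|_2\le C|\Delta X_0|+C\sigma$ for $t\le L$, we obtain the estimate.
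\end{proof}

\section{Synchronized dynamics: proof of Theorem \ref{th:window}}

\begin{proof}[Proof of a)]
Averaging \eqref{eq:net} gives $d\bar X=G(\bar X)dt+R\,dt+d\bar M$, where $\bar M$ is a martingale with $d\langle\bar M\rangle\le C\sigma^2N^{-1}dt$, and
\[
R=\frac1N\sum_i\big[B(X^i,\bar X)-B(\bar X,\bar X)\big].
\]
In the Taylor expansion of $R$ the linear terms, and with them all terms containing $J$, sum to zero. So $|R|\le\frac CN\sum_i|X^i-\bar X|^2$. Theorem \ref{th:sync} a) with $p=4$ gives $\|R_t\|_2\le C(e^{-2\lambda t}+\sigma^2)$. We conclude by Gronwall's lemma, since $G$ is Lipschitz on $K$.
\end{proof}

\begin{proof}[Proof of b)]
Equation \eqref{eq:check} has Lipschitz coefficients on the invariant set $K$, so it is well posed by Picard iteration. Let $\check u^i$ solve its gate equations from $u^i_{t_1}$ with noise $W^i$. Given $\F_{t_1}$, these processes are independent and their average law is that of $\check u$. Their conditional variances are at most $C\hs^2$, because $b_x$ is affine in $u_x$ with slope at most $-k_x$. Hence
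\[
\frac{d\check V}{dt}=\frac1N\sum_iG_v(\check V,\check u^i)+\phi,\qquad\|\phi_t\|_2\le\frac{C\hs}{\sqrt N}.
\]
On the other hand,
\[
\frac{d\bar V}{dt}=\frac1N\sum_iG_v(\bar V,u^i)+O\Big(\frac1N\sum_i|V^i-\bar V|\Big).
\]
By \eqref{eq:upV}, $\|V^i_t-\bar V_t\|_2\le a:=C(e^{-\lambda t_1}+\hs)/J$ for $t\ge t_1$. The quantity $e=\E|\bar V-\check V|^2+\frac1N\sum_i\E|u^i-\check u^i|^2$ vanishes at $t_1$, and It\^o's formula gives
\[
e'\le C(1+\sigma^2)(e+a^2)+C\hs^2/N .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{The mean field limit near a cycle: proof of Theorem \ref{th:cycle}}

In this section constants may depend on $J$. We use a small radius $r_1$, and then take $\delta_0:=r_0+\sigma_0$ small depending on $r_1$. The constants $c,C$ do not depend on $r_1$ or $\delta_0$. We write $\nu[g]=\int g\,d\nu$ and $\eps=\sigma/\sqrt N$. To lighten notation we assume that $\mu_0$ is near $\gamma_0$. If it is near $\gamma_{s_0}$, the clock below is started at $s_0$, and nothing else changes.

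\subsection{A clock that makes the cycle contracting}

With $\pi$ as in \eqref{eq:prc}, put
\[
a_s(w)=1-\kappa\,\pi_s\cdot(w-\gamma_s),\qquad \cB_s(z,w)=a_s(w)B(z,w),\qquad\cS_s(z,w)=\sqrt{a_s(w)}\,\Sigma(z).
\]
We fix $\kappa>0$ so small that $\frac12\le a\le\frac32$ on $K$.

Let $\vartheta$ solve $\dot\vartheta_t=1/a_{\vartheta_t}(\bar X_t)$ with $\vartheta_0=0$, and let $\tau$ be its inverse. Each $\tau(s)$ is a bounded stopping time. By L\'evy's theorem, the processes $\widetilde W^i_s=\int_0^{\tau(s)}\dot\vartheta_t^{1/2}dW^i_t$ are independent Brownian motions for $(\F_{\tau(s)})$. The processes $Y^i_s=X^i_{\tau(s)}$ satisfy
\begin{equation}\label{eq:Y}
dY^i=\cB_s(Y^i,\bar Y)ds+\sigma\cS_s(Y^i,\bar Y)d\widetilde W^i,\qquad\tau(s)=\int_0^sa_r(\bar Y_r)dr .
\end{equation}
In the same way, mean field solutions $(\mu_t)$ correspond one to one to the flows of laws $(\nu_s)$ of
\begin{equation}\label{eq:Ytilde}
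d\widetilde Y=\cB_s(\widetilde Y,\bar\nu_s)ds+\sigma\cS_s(\widetilde Y,\bar\nu_s)d\widetilde W,\qquad\bar\nu_s=\langle\nu_s\rangle .
\end{equation}
The correspondence is $\nu_s=\mu_{\tau^\nu(s)}$, with the deterministic clock $\tau^\nu(s)=\int_0^sa_r(\bar\nu_r)dr$. For $\sigma=0$, $\gamma$ solves \eqref{eq:Ytilde}.

Two estimates will be used repeatedly. First, Lemma \ref{lem:diss} gives, for small $\sigma_0$ and arguments in $K$,
\begin{equation}\label{eq:A}
2\langle z-z',\cB_s(z,w)-\cB_s(z',w')\rangle_\alpha+\sigma^2|\cS_s(z,w)-\cS_s(z',w')|_\alpha^2\le-c|z-z'|^2+C|w-w'|^2 .
\end{equation}
Second, let $A_1(s),A_2(s)$ be the two Jacobians of $\cB_s$ at $(\gamma_s,\gamma_s)$, and write
\[
\cB_s(z,w)=\dot\gamma_s+A_1(z-\gamma_s)+A_2(w-\gamma_s)+R_s(z,w).
\]
Then
\begin{equation}\label{eq:B}
R_s(\gamma_s,\gamma_s)=0,\qquad|DR_s(z,w)|\le C\big(|z-\gamma_s|+|w-\gamma_s|\big).
\end{equation}

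\begin{lem}\label{lem:Q}
Let $L=A_1+A_2=DG(\gamma)-\kappa\dot\gamma\pi^\top$. The equation $\dot\xi=L\xi$ is uniformly exponentially stable. There are $T$-periodic, uniformly positive definite matrices $Q_s$ with $\dot Q+L^\top Q+QL=-\mathrm{Id}$.
\end{lem}

\begin{proof}
If $\dot\xi=L\xi$, then $b=\pi\cdot\xi$ satisfies $\dot b=-\kappa b$. The vector $\xi-b\dot\gamma$ solves the variational equation with matrix $DG(\gamma)$. It lies in $\pi^\perp$, which is the stable Floquet bundle, and so it decays exponentially. Take $Q_s=\int_s^\infty\Phi_L(r,s)^\top\Phi_L(r,s)dr$, where $\Phi_L$ is the propagator of $L$.
\end{proof}

We write $|\xi|_Q^2=\xi^\top Q_s\xi$.

\begin{proof}[Proof of Theorem \ref{th:cycle} a)]
Let $\widetilde Y,\widetilde Y'$ be two nonlinear solutions of \eqref{eq:Ytilde} with the same Brownian motion. Put
\[
e=\E|\widetilde Y-\widetilde Y'|_\alpha^2,\qquad f=|\bar\nu-\bar\nu'|_Q^2,\qquad\varrho^2=\E|\widetilde Y-\gamma|^2+\E|\widetilde Y'-\gamma|^2 .
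\]
Note that $f\le Ce$. By \eqref{eq:B} and the Cauchy--Schwarz inequality, the derivative of $\bar\nu-\bar\nu'$ is $L(\bar\nu-\bar\nu')+O(\varrho\sqrt e)$. Together with \eqref{eq:A} and Lemma \ref{lem:Q}, this gives
\begin{equation}\label{eq:ef}
e'\le-ce+Cf,\qquad f'\le-cf+C\varrho^2e .
\end{equation}
Fix $\kappa_1>0$ small and let $\cE=f+\kappa_1e$, which is comparable to $e$. Then $\cE'\le-c\cE$ as long as $\varrho$ is below a fixed constant.

If $\widetilde Y'$ is replaced by $\gamma$, the same computation applies with an extra term $C\sigma^2$ in the first inequality. Denote the corresponding functional by $\cE^\gamma$. Then $(\cE^\gamma)'\le-c\cE^\gamma+C\sigma^2$ while $\cE^\gamma\le r_1^2$. So the closed set of laws $\{\cE^\gamma\le r_1^2\}$ is invariant. It contains the admissible laws, and in it
\begin{equation}\label{eq:near}
\cW_2(\nu_s,\delta_{\gamma_s})\le Ce^{-cs}\cW_2(\nu_0,\delta_{\gamma_0})+C\sigma,\qquad\cW_2(\nu_s,\nu'_s)\le Ce^{-cs}\cW_2(\nu_0,\nu'_0).
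\end{equation}
A power of the time $T$ map is therefore a contraction of this complete metric space. The time $T$ map has a unique fixed point, which gives a $T$-periodic solution $\nu^*$, and $\cW_2(\nu^*_s,\delta_{\gamma_s})\le C\sigma$.

By \eqref{eq:B}, the periodic function $\bar\nu^*-\gamma$ solves $\dot\xi=L\xi+O(\sigma^2)$, so it is $O(\sigma^2)$. The clock $\tau^*$ of $\nu^*$ thus satisfies $T_\sigma:=\tau^*(T)=T+O(\sigma^2)$ and $\tau^*(s)=sT_\sigma/T+O(\sigma^2)$ uniformly in $s$. Setting $\mu^*_{\tau^*(s)}=\nu^*_s$ proves the first assertion.

For admissible $\mu_0$, \eqref{eq:near} shows that $\tau^*(s)-\tau^\nu(s)$ converges exponentially fast to some $\theta$. Since $t\mapsto\mu^*_t$ is $\frac12$-H\"older for $\cW_2$, the second assertion follows from \eqref{eq:near}.
\end{proof}

\subsection{Propagation of chaos on the new clock}

From now on $\nu_0=\frac1N\sum_i\delta_{X^i_0}$ is admissible, so that $\cW_2(\nu_s,\delta_{\gamma_s})\le C\delta_0$ for all $s$. Let $\nu^N_s$ be the empirical measure of the $Y^i_s$, and put $\eta_s=\bar Y_s-\bar\nu_s$. Let $\varsigma$ be the first time at which
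\[
\cE^N_s:=|\bar Y_s-\gamma_s|_Q^2+\kappa_1\,\nu^N_s\big[|\cdot-\gamma_s|_\alpha^2\big]
\]
reaches $r_1^2$.

\begin{lem}\label{lem:chaos}
We have $\P(\varsigma\le2\eps^{-2})\le\eps^4$. For $s\le2\eps^{-2}$ and every Lipschitz function $g$ on $K$,
\[
\big\|\nu^N_s[g]-\nu_s[g]\big\|_4\le C\eps\,\mathrm{Lip}(g).
\]
In particular, $\|\eta_s\|_4\le C\eps$.
\end{lem}

\begin{proof}
Repeat the computation of \eqref{eq:ef} with empirical averages in place of expectations. Before $\varsigma$ it gives
\[
d\cE^N\le(-c\cE^N+C\sigma^2)ds+d\cM,\qquad d\langle\cM\rangle\le C\eps^2\cE^Nds .
\]
For a small fixed $\kappa_2>0$, the drift of $Z=\exp(\kappa_2\cE^N/\eps^2)$ is then at most
\[
\kappa_2\eps^{-2}Z\,(C\sigma^2-c\cE^N)\le Ce^{C\sigma^2/\eps^2}.
\]
Optional stopping and $\cE^N_0\le Cr_0^2$ yield
\[
\P(\varsigma\le s)\le(1+Cs)\exp\big(-(\kappa_2r_1^2-C\delta_0^2)/\eps^2\big).
\]
Since $\eps\le\delta_0$, the first claim follows when $\delta_0$ is small enough.

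For the second we use the synchronous coupling of \cite{Sz}. Let $\widetilde Y^i$ solve \eqref{eq:Ytilde} from $X^i_0$, with noise $\widetilde W^i$ and with the given path $\bar\nu$. These processes are independent and their average law is $\nu_s$. The moment computation in the proof of Theorem \ref{th:sync} a), applied to two independent copies of $\widetilde Y^i$, shows that $\|\widetilde Y^i_s-\E\widetilde Y^i_s\|_4\le C\sigma$. Their empirical measure $\widetilde\nu^N_s$ therefore satisfies
\begin{equation}\label{eq:iid}
\big\|\widetilde\nu^N_s[g]-\nu_s[g]\big\|_4\le C\eps\,\mathrm{Lip}(g).
\end{equation}
Put $e=\frac1N\sum_i|Y^i-\widetilde Y^i|_\alpha^2$, $f=|\eta|_Q^2$ and $\cE=f+\kappa_1e$. Set also
\[
\phi=(\widetilde\nu^N-\nu)[R_s(\cdot,\bar\nu)],\qquad\phi'=(\widetilde\nu^N-\nu)\big[|\cdot-\gamma|^2\big].
\]
By \eqref{eq:A}, the drift of $e$ is at most $-ce+Cf$. The drift of $\eta$ is
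\[
L\eta+\nu^N[R_s(\cdot,\bar Y)]-\widetilde\nu^N[R_s(\cdot,\bar\nu)]+\phi=L\eta+O(\varrho\sqrt\cE)+\phi,
\]
where
\[
\varrho^2=(\nu^N+\widetilde\nu^N+\nu)\big[|\cdot-\gamma|^2\big]\le Cr_1^2+|\phi'|+C\mathbf 1_{\varsigma\le s}.
\]
Since $\cE$ is bounded, $|\phi'|\cE\le C|\phi'|\sqrt\cE$. Young's inequality then gives
\[
d\cE\le(-c\cE+\Xi)ds+d\cM,\qquad d\langle\cM\rangle\le C\eps^2\cE\,ds,\qquad\Xi=C\big(\eps^2+|\phi|^2+|\phi'|^2+\mathbf 1_{\varsigma\le s}\big).
\]
For $s\le2\eps^{-2}$ we have $\|\Xi_s\|_2\le C\eps^2$, and so $\frac d{ds}\E\cE^2\le-c\,\E\cE^2+C\eps^4$. As $\cE_0=0$, we get $\|\cE_s\|_2\le C\eps^2$. Together with \eqref{eq:iid}, this proves the lemma.
\end{proof}

\subsection{The error of the clock}

Integrating the bound on $\eta$ in time would only reach times of order $1/\eps$. To reach $1/\eps^2$, we expand $\eta$ up to an error $O(\eps^2)$.

Let $\widetilde Y^{r,z}$ solve \eqref{eq:Ytilde}, with the given path $\bar\nu$, from $z\in K$ at time $r$. Put $P_{r,s}(z)=\E\widetilde Y^{r,z}_s$, and let $\Phi(s,r)$ be the propagator of $A_1$. The coefficients extend from $K$ to functions on $\R^5$ that are smooth in space with bounded derivatives. Hence the flow is differentiable in $z$ and $P$ solves the backward Kolmogorov equation; see \cite[Chapter 5]{Fr}.

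\begin{lem}\label{lem:P}
For $z\in K$, $r\le s$ and $l=1,2,3$,
\[
|D^lP_{r,s}(z)|\le Ce^{-c(s-r)},\qquad|DP_{r,s}(z)-\Phi(s,r)|\le C(\delta_0+|z-\gamma_r|)e^{-c(s-r)} .
\]
\end{lem}

\begin{proof}
The derivative $Z=D_z\widetilde Y^{r,z}$ solves a linear equation. Its drift matrix $D_1\cB$ is uniformly dissipative by Lemma \ref{lem:diss}, and its diffusion matrices are $O(\sigma)$. For small $\sigma_0$, It\^o's formula shows that $Z$ decays exponentially in $L^6$. The second and third derivatives solve the same equation, with zero initial data and with sources bounded by products of lower derivatives. They therefore decay exponentially in $L^3$ and $L^2$ respectively. This gives the first bound.

Next, $\Phi$ decays exponentially, and
\[
\E Z_s-\Phi(s,r)=\int_r^s\Phi(s,s')\,\E\big[\big(D_1\cB_{s'}(\widetilde Y^{r,z}_{s'},\bar\nu_{s'})-A_1(s')\big)Z_{s'}\big]ds' .
\]
By \eqref{eq:A} with $z'=w'=\gamma$, we have $\|\widetilde Y^{r,z}_{s'}-\gamma_{s'}\|_2\le C(\delta_0+|z-\gamma_r|)$. The second bound follows from the Cauchy--Schwarz inequality.
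\end{proof}

\begin{prop}\label{prop:clock}
For each $S\le2\eps^{-2}$ there is a centred random variable $\cM$ such that
\begin{gather*}
\|\tau(S)-\tau^\nu(S)+\cM\|_2\le C\eps^2S,\qquad\|\cM\|_4\le C\eps\sqrt S,\\
\E\cM^2=\eps^2\big(D_\gamma S+O(1+\delta_0S)\big),\qquad\text{where }D_\gamma=\frac1T\int_0^T|\pi_r^\top\Sigma(\gamma_r)|^2dr .
\end{gather*}
\end{prop}

\begin{proof}
\emph{Step 1: a Volterra equation.} Let $\cL_{r,w}$ be the generator with drift $\cB_r(\cdot,w)$ and diffusion $\sigma\cS_r(\cdot,w)$. Apply It\^o's formula to $r\mapsto\nu^N_r[P_{r,s}]$, which goes from $\bar\nu_s$ at $r=0$ to $\bar Y_s$ at $r=s$. We obtain
\[
\eta_s=\int_0^s\nu^N_r\big[(\cL_{r,\bar Y_r}-\cL_{r,\bar\nu_r})P_{r,s}\big]dr+\beta_s,\qquad
\beta_s=\frac\sigma N\sum_i\int_0^sDP_{r,s}(Y^i_r)\,\cS_r(Y^i_r,\bar Y_r)\,d\widetilde W^i_r .
\]
Both $a$ and $B$ are affine in $w$, so $\cL_{r,w}P_{r,s}(z)$ is a quadratic polynomial in $w$. By Lemma \ref{lem:P}, its coefficients and their Lipschitz constants in $z$ are $O(e^{-c(s-r)})$. Define the deterministic matrix
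\[
k(s,r)=\nu_r\big[\partial_w\cL_{r,w}P_{r,s}\big]\Big|_{w=\bar\nu_r}.
\]
The integrand above differs from $k(s,r)\eta_r$ by two terms. One is quadratic in $\eta_r$. The other is $\eta_r$ multiplied by the integral of a Lipschitz function against $\nu^N_r-\nu_r$. Lemma \ref{lem:chaos} and H\"older's inequality give
\begin{equation}\label{eq:volt}
\eta_s=\int_0^sk(s,r)\eta_r\,dr+\beta_s+\cR_s,\qquad\|\cR_s\|_2\le C\eps^2 .
\end{equation}
Lemma \ref{lem:P} and $\cW_2(\nu_r,\delta_{\gamma_r})\le C\delta_0$ also give
\begin{equation}\label{eq:k}
k(s,r)=\Phi(s,r)A_2(r)+O\big(\delta_0e^{-c(s-r)}\big).
\end{equation}

\emph{Step 2: the adjoint equation.} Let $g$ be the continuous solution on $[0,S]$ of the linear Volterra equation
\[
g_r=\kappa\pi_r+\int_r^Sk(s,r)^\top g_s\,ds,
\]
and put $\xi_r=\int_r^S\Phi(s,r)^\top g_s\,ds$. By \eqref{eq:k}, $g=\kappa\pi+A_2^\top\xi+O(\delta_0\|g\|_\infty)$. Hence
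\[
-\dot\xi=A_1^\top\xi+g=L^\top\xi+\kappa\pi+O(\delta_0\|g\|_\infty),\qquad\xi_S=0 .
\]
By \eqref{eq:prc}, $-\dot\pi=L^\top\pi+\kappa\pi$. Lemma \ref{lem:Q} therefore gives $\xi_r=\pi_r+O(e^{-c(S-r)}+\delta_0\|g\|_\infty)$. It follows that $\|g\|_\infty\le C+C\delta_0\|g\|_\infty$. For small $\delta_0$ we conclude that
\begin{equation}\label{eq:g}
\|g\|_\infty\le C,\qquad\xi_r=\pi_r+O\big(e^{-c(S-r)}+\delta_0\big),
\end{equation}
uniformly in $S$.

\emph{Step 3: conclusion.} By the definition of the clocks, \eqref{eq:volt} and Fubini's theorem,
\[
\tau^\nu(S)-\tau(S)=\kappa\int_0^S\pi_s\cdot\eta_s\,ds=\int_0^Sg_s\cdot(\beta_s+\cR_s)\,ds .
\]
The first bound thus holds with
\[
\cM=\int_0^Sg_s\cdot\beta_s\,ds=\frac\sigma N\sum_i\int_0^SH_r(Y^i_r)\,\cS_r(Y^i_r,\bar Y_r)\,d\widetilde W^i_r,\qquad H_r=\int_r^Sg_s^\top DP_{r,s}\,ds,
\]
where we used the stochastic Fubini theorem. Since $H$ is bounded, the Burkholder inequality gives the $L^4$ bound. By Lemma \ref{lem:P} and \eqref{eq:g},
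\[
H_r(z)\cS_r(z,w)=\pi_r^\top\Sigma(\gamma_r)+O\big(e^{-c(S-r)}+\delta_0+|z-\gamma_r|+|w-\gamma_r|\big).
\]
Lemma \ref{lem:chaos} gives $\E\,\nu^N_r[|\cdot-\gamma_r|]\le C\delta_0$. The formula for $\E\cM^2$ now follows from It\^o's isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cycle} b) and c)]
Since $K$ is bounded, we may assume $t\le\eps^{-2}$. Define the deterministic time $S$ by $\tau^\nu(S)=t$, so that $\frac23t\le S\le2t$. Put $\ell=\eps\sqrt S\le\sqrt2$ and $\Delta=\tau(S)-t$. By Proposition \ref{prop:clock}, $\|\Delta\|_2\le C\ell$.

Write $d\bar X=\bar B_tdt+d\bar M$, where $\bar B_t=\frac1N\sum_iB(X^i_t,\bar X_t)$ is bounded and $d\langle\bar M\rangle\le C\eps^2dt$. Since $\bar X_{\tau(S)}-\langle\mu_t\rangle=\eta_S$, we have
\begin{equation}\label{eq:final}
\bar X_t-\langle\mu_t\rangle=\eta_S-\int_t^{\tau(S)}\bar B_{t'}\,dt'-(\bar M_{\tau(S)}-\bar M_t).
\end{equation}
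Both $t$ and $\tau(S)$ are bounded stopping times, so $\E|\bar M_{\tau(S)}-\bar M_t|^2\le C\eps^2\E|\Delta|\le C\eps^2$. The right side of \eqref{eq:final} therefore has $L^2$ norm at most $C(\eps+\ell)$. This proves b).

For c), we first check that $D_\gamma>0$. The gates of $\gamma$ lie in $(0,1)$ because the rates are positive, so $\Sigma_x(\gamma_r)>0$ for every $x$. If $D_\gamma=0$, all gate components of $\pi$ vanish. Then \eqref{eq:prc} gives $\pi_{s,v}\dot\gamma_{s,v}\equiv1$, which is impossible since the voltage of $\gamma$ has a maximum. Proposition \ref{prop:clock} now gives $\E\cM^2\ge c\ell^2$ for $S$ larger than a constant.

For $t'$ between $t$ and $\tau(S)$ we have $\vartheta_{t'}\le2t$ and $|\vartheta_{t'}-S|\le2|\Delta|$. Hence
\[
|\bar B_{t'}-\dot\gamma_S|\le C\big(r_1+|\Delta|^{1/2}+\mathbf 1_{\varsigma\le2t}\big).
\]
Insert this in \eqref{eq:final}, and use $\|\Delta+\cM\|_2\le C\ell^2$, $\P(\varsigma\le2t)\le\eps^4$ and H\"older's inequality. We find
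\[
\bar X_t-\langle\mu_t\rangle=\cM\,\dot\gamma_S+\cR,\qquad\|\cR\|_{4/3}\le C\big(\eps+r_1\ell+\ell^{3/2}\big).
\]
The variable $\cM$ is centred, $\|\cM\|_4\le C\ell$, and $|\dot\gamma|$ is bounded below. Therefore
\[
C\ell\,\|\bar X_t-\E\bar X_t\|_2\ge\big|\E\big[\cM(\bar X_t-\langle\mu_t\rangle)\big]\big|\ge\ell^2\big(c-C(S^{-1/2}+r_1+\ell^{1/2})\big).
\]
The last bracket is at least $c/2$ when $r_1$ is small, $S$ is large and $\ell$ is small. This proves c).
\end{proof}

\end{document}
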